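\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath]{revtex4}
\usepackage{bm}

\begin{document}

\title{Chiral Loops in Kaon Decay into Three Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate meson-loop contributions to $K_{\rm L,S}\to3\gamma$ in chiral perturbation theory.
Although local terms start at order $p^{10}$, the $K_{\rm L}$ amplitude is nonzero already at order $p^6$, where it comes from two-loop diagrams.
We obtain this leading amplitude exactly, as a finite integral with no free parameter. An approximate evaluation of it gives a branching ratio of $9\times10^{-18}$.
At order $p^8$ we find in closed form the charged-pion loops generated by the quadrupole amplitudes of $K\to\pi^+\pi^-\gamma$. They yield
$\Gamma(K_{\rm L}\to3\gamma)=7.9\times10^{-7}\,\Gamma(K_{\rm L}\to\pi^+\pi^-\gamma)_{E2}$ and
$\Gamma(K_{\rm S}\to3\gamma)=1.8\times10^{-6}\,\Gamma(K_{\rm S}\to\pi^+\pi^-\gamma)_{M2}$.
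A quarter of the first rate is a unitarity bound, which no local term can cancel.
Model values of the $E2$ coupling then suggest ${\cal B}(K_{\rm L}\to3\gamma)\sim10^{-15}$.
\end{abstract}

\maketitle

\section{Introduction}

A neutral kaon can turn into three photons without violating $CP$.
Each photon pair must, however, carry angular momentum $J\ge2$, which makes the rate very small~\cite{hms}.
The E391a experiment has set the limit ${\cal B}(K_{\rm L}\to3\gamma)<7.4\times10^{-8}$~\cite{e391a}.

Heiliger, McKellar, and Sehgal~\cite{hms} estimated the rate from the $\pi^0\pi^0\gamma$ intermediate state and found ${\cal B}(K_{\rm L}\to3\gamma)\sim3\times10^{-19}$.
Ho and Tandean~\cite{ht} corrected this to $1\times10^{-18}$. They also applied dimensional analysis to the lowest local operator and arrived at
\begin{equation}\label{old}
7\times10^{-17}\lesssim{\cal B}(K_{\rm L}\to3\gamma)\lesssim10^{-14},\qquad
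10^{-19}\lesssim{\cal B}(K_{\rm S}\to3\gamma)\lesssim2\times10^{-17}.
\end{equation}
The upper ends rest on the guess that uncalculated loops enhance the amplitude about twelvefold.
To our knowledge these are still the best predictions. Related work has dealt with the local operators for $\pi^0,\eta\to3\gamma$~\cite{akw} and with parapositronium~\cite{cdgt}.

In this paper we calculate the loops. The main result is the complete leading-order $K_{\rm L}\to3\gamma$ amplitude in the octet and isospin limits, Eq.~(\ref{main}). It lies four chiral orders below the operator of Ref.~\cite{ht} and is fixed by $K_{\rm S}\to\pi^+\pi^-$.
We then obtain the one-loop part of the next order for both kaons and relate it to $K\to\pi^+\pi^-\gamma$.
The use of a two-pion cut goes back to Ref.~\cite{hms}, but the charged pions, omitted there, dominate it.

\section{Decay amplitudes and rates}

Let $k_i$ and $\varepsilon_i$ be the momenta and conjugated polarizations of the photons, with $P=k_1+k_2+k_3$ and $s_{ij}=2k_i\cdot k_j$.
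As in Ref.~\cite{ht} we put $x=k_1\cdot k_3$, $y=k_2\cdot k_3$, and $z=k_1\cdot k_2$. We also define
\begin{equation}
f_i^{\mu\nu}=k_i^\mu\varepsilon_i^\nu-k_i^\nu\varepsilon_i^\mu,\qquad
\omega_{ij}=k_i\!\cdot\!k_j\,\varepsilon_i\!\cdot\!\varepsilon_j-\varepsilon_i\!\cdot\!k_j\,\varepsilon_j\!\cdot\!k_i,
\end{equation}
and write contractions as matrix products, such as $k_2f_3k_1=y\,\varepsilon_3\!\cdot\!k_1-x\,\varepsilon_3\!\cdot\!k_2$.

With $CP$ conserved, $K_{\rm L}\to3\gamma$ violates parity, and its general amplitude is~\cite{dicus,ht}
\begin{equation}\label{gen}
{\cal M}=\sum_{\rm cyclic}\omega_{12}\,(k_2f_3k_1)\,F(x,y,z)-{\rm tr}(f_1f_2f_3)\,G(x,y,z).
\end{equation}
Here $F$ is odd under $x\leftrightarrow y$ and $G$ is totally antisymmetric.
For $F_1=F(x,y,z)$, $F_2=F(z,x,y)$, and $F_3=F(y,z,x)$, the polarization sum of Ref.~\cite{ht} can be rearranged as
\begin{equation}\label{pol}
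\sum_{\rm pol}|{\cal M}|^2=2xyz\bigl(z^2|F_1|^2+y^2|F_2|^2+x^2|F_3|^2+|H|^2\bigr),\quad H=zF_1+yF_2+xF_3+2G.
\end{equation}
The last term belongs to three equal helicities and the others to mixed helicities.
In terms of $(X,Y,Z)=(s_{13},s_{23},s_{12})/m_K^2$, which sum to one, the rate is
\begin{equation}\label{rate}
\Gamma=\frac{m_K^{11}}{24576\,\pi^3}\int dX\,dY\,XYZ\Bigl(3Z^2|F_1|^2+\bigl|2H/m_K^2\bigr|^2\Bigr).
\end{equation}

To extract $F$ we take helicities $(++-)$ with reference momenta $(k_3,k_3,k_1)$, as in Ref.~\cite{bg97}. Then
\begin{equation}\label{proj}
\varepsilon_i\!\cdot\!\varepsilon_j=\varepsilon_1\!\cdot\!k_3=\varepsilon_2\!\cdot\!k_3=\varepsilon_3\!\cdot\!k_1=0,\qquad
{\cal M}=xF_1\,{\cal E},\qquad
{\cal E}=\varepsilon_1\!\cdot\!k_2\;\varepsilon_2\!\cdot\!k_1\;\varepsilon_3\!\cdot\!k_2 .
\end{equation}
Every amplitude below consists of a part $\sum\omega_{12}(k_2f_3k_1)F'(x,y,z)$ and a remainder that vanishes for three equal helicities. Hence
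\begin{equation}\label{H}
H=zF'_1+yF'_2+xF'_3 .
\end{equation}

\section{Calculation of $\bm{K_{\rm L,S}\to3\gamma}$ rates}

We assume $CP$ and isospin symmetry and keep the dominant octet part of the weak interaction, with coupling $G_8$.
Momenta, meson masses, and $eA_\mu$ count as order $p$. The simplest local term, $F\propto x-y$, is then of order $p^{10}$, so lower orders come from loops alone.
We write $m=m_\pi$ and use $f_\pi=92$\,MeV, $\kappa=m_K^2/m^2=12.71$, and $m_\eta^2/m^2=15.41$.

\subsection{Contributing diagrams}

We first make the standard field redefinitions that remove weak mixing, tadpoles, and terms proportional to the equations of motion~\cite{epr}.
Three observations then dispose of most diagrams.

(a) A spinless neutral line or a scalar two-photon vertex cannot separate one photon from the other two, since $0\to0$ transitions with a real photon are forbidden.

(b) A charged loop that starts and ends on one vertex with at most two derivatives cannot supply an odd number of the photons. By Furry's theorem only the current $j_\mu$ of the loop particle could do so. Its matrix element with one real photon vanishes. With all three photons, the rest of the diagram depends only on $P$, and $P^\mu j_\mu=0$.

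(c) A one-loop diagram needs a $C$-violating vertex coupling the kaon to a charged pair $\phi^+\phi^-$ and possibly to photons. Let $q=p_++p_-$ and $\Delta=p_+-p_-$ for the pair.
Without photons the on-shell vertex is a constant and conserves $C$.
With one photon it is $\Delta fq$, or its dual, times a polynomial which must be odd in $k\cdot\Delta$. This first happens at order $p^6$.
With two photons, a $C$-violating vertex is odd in $\Delta$, so up to order $p^6$ it contains $j_\mu$ and drops out by (b).
With three photons, the only candidate at order $p^6$ is a trace of three field strengths, which Bose symmetry excludes.

It follows that there is no one-loop amplitude at order $p^4$ or $p^6$. At order $p^8$ only the quadrupole vertices
\begin{equation}\label{quad}
{\cal M}(K_{\rm L}\to\pi^+\pi^-\gamma)=e\,a_E\,(k\cdot\Delta)(\Delta fq),\qquad
{\cal M}(K_{\rm S}\to\pi^+\pi^-\gamma)=e\,a_M\,(k\cdot\Delta)(\Delta\tilde fq)
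\end{equation}
and their $K^+K^-$ analogues contribute at one loop, where $\tilde f^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}f_{\rho\sigma}$.

At order $p^6$ there remain two-loop diagrams made of lowest-order vertices. These contain no $\epsilon$ tensor and so contribute only to $K_{\rm L}$ decay.
With $K^0=(K_{\rm L}+iK_{\rm S})/\sqrt2$, the cubic weak vertices involving charged mesons reduce on shell to
\begin{equation}\label{weak}
{\cal L}=g_S\Bigl[K_{\rm S}\pi^+\pi^-+\frac{i}{\sqrt3}\,(K^+\pi^--K^-\pi^+)\,\eta\Bigr],\qquad
g_S=2G_8f_\pi(m_K^2-m^2),
\end{equation}
where $|g_S|=3.92\times10^{-7}$\,GeV from $K_{\rm S}\to\pi^+\pi^-$~\cite{pdg}.
The $K_{\rm L}$ has no such vertex.
Therefore, in every two-loop diagram other than the sunset, all photons come from loops of type (b), and one of these loops must emit an odd number.
Only the sunset survives. In it the $K_{\rm L}$ turns strongly into three mesons, which radiate and then annihilate through Eq.~(\ref{weak}).

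\subsection{$\bm{K_{\rm L}\to3\gamma}$ at leading order}

The strong vertices needed are
\begin{equation}
{\cal M}(K^0\to K^0\pi^+\pi^-)=\frac{P\cdot p_1}{f_\pi^2},\qquad
{\cal M}(K^0\to\eta K^+\pi^-)=\frac{m_K^2-3P\cdot p_1}{\sqrt6\,f_\pi^2},
\end{equation}
where $p_1$ is the momentum of the positive meson. Off-shell terms cancel a propagator and vanish by (b).
Adding the charge-conjugate diagrams gives
\begin{equation}\label{sum}
{\cal M}^{(6)}=-\frac{ig_S}{f_\pi^2}\Bigl(S_{K^0\pi^+\pi^-}[P\cdot p_1]+S_{\eta K^+\pi^-}[P\cdot p_1-m_K^2/3]\Bigr).
\end{equation}
Here $S[V]$ is the sunset with strong vertex $V$, unit weak vertex, and three photons attached in all ways.

In Appendix~\ref{derivation} we prove that $S[1]=0$ for arbitrary masses and reduce $S[P\cdot p_1]$ to a single family of diagrams. The result is
\begin{eqnarray}\label{main}
F^{(6)}&=&-\frac{ie^3g_S}{32\pi^4f_\pi^2}\sum\int d\xi\,d\rho\,dw\,du\,dv\,(1-\xi)(1-\rho)^2(1-w)
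\biggl\{\frac{(v-u)\,\gamma_1}{D_1^2(s_{12},s_{13},s_{23})}\nonumber\\
&&\hspace{8ex}+\;2\rho w\,b\int d\zeta\,\bigl[\Lambda(s_{13},s_{12},s_{23})-\Lambda(s_{23},s_{12},s_{13})\bigr]\biggr\},
\end{eqnarray}
where all parameters run from 0 to 1 and
\begin{eqnarray}
&&b=\min(u,v)-uv,\qquad \gamma_\zeta=\rho\min(u,v)+\zeta(1-\rho)\,b,\qquad
\mu^2=\frac{m_0^2}{1-\xi}+\frac{m_1^2}{\xi},\nonumber\\
&&D_\zeta(s,s',s'')=m^2+\frac{\rho\,\mu^2}{1-\rho}-s\,\gamma_\zeta-\rho w\,(s'u+s''v)-i0,\\
&&\Lambda(s,s',s'')=\frac1{D_\zeta^2}+\frac{\rho w\,s''(v-u)}{D_\zeta^3}.\nonumber
\end{eqnarray}
The sum runs over $(m_0,m_1)=(m_K,m)$ and $(m_\eta,m_K)$.
The first term in braces is $F'$, so Eqs.~(\ref{H}) and (\ref{main}) fix all the helicity amplitudes.
The integrand is bounded for small $s_{ij}$, which shows that the amplitude is ultraviolet finite.

Expanding the denominators leaves polynomial integrals over $w,u,v,\zeta$. They give
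\begin{equation}\label{taylor}
F^{(6)}=\frac{e^3a_0\,(x-y)}{120\pi^2m^2}\biggl[Q_1+\frac{(6Q_2+29Q_3)(x+y)-(2Q_2-16Q_3)\,z}{14m^2}+\cdots\biggr],
\end{equation}
with $a_0=-ig_S/(96\pi^2f_\pi^2m^4)$, so that $|a_0|=1.29\times10^{-4}\,{\rm GeV}^{-5}$, and
\begin{equation}\label{Q}
(Q_1,Q_2,Q_3)=2\sum\int d\xi\,d\rho\,\frac{(1-\xi)\,\rho\,(1-\rho)^5}{d^3}\Bigl(1,\;\frac{1-\rho}{d},\;\frac{\rho(1-\rho)}{d}\Bigr),
\end{equation}
where $d=1-\rho+\rho\mu^2/m^2$. Numerically, $(Q_1,Q_2,Q_3)=(4.68,\,2.09,\,0.088)\times10^{-4}$.
The integrand of $Q_1$ is positive, so the amplitude does not vanish.

\subsection{The quadrupole loop and the $\bm{K_{\rm L}\to3\gamma}$ rate}

Closing the pion lines of the first vertex in Eq.~(\ref{quad}) gives, as shown in Appendix~\ref{integrals},
\begin{equation}\label{loop}
F=\frac{4\alpha e\,a_E}{\pi}\,(X-Y)\,\Phi_-,\qquad
\Phi_\mp=\frac{A(\kappa X)-A(\kappa Y)}{X-Y}\mp\frac\kappa2\,B(\kappa Z).
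\end{equation}
The $B$ term is $F'$. With $\varphi=\arcsin(\sqrt r/2)$ and $r\to r+i0$, the loop functions are
\begin{eqnarray}\label{AB}
A(r)&=&\frac{19}{72}-\frac{13}{6r}+\frac{10-r}{6r}\,\varphi\cot\varphi+\frac{2\varphi^2}{r^2}=\frac r{180}+\frac{r^2}{3360}+\cdots,\nonumber\\
B(r)&=&\frac1{r^2}\Bigl[\Bigl(2+\frac4r\Bigr)\varphi^2+6\varphi\cot\varphi-7-\frac r{12}\Bigr]=\frac1{360}+\frac r{5040}+\cdots,
\end{eqnarray}
so that
\begin{equation}\label{phi2}
\Phi_-=\frac\kappa{240}\Bigl[1+\frac{\kappa(1-Z)}{14}-\frac{\kappa Z}{42}+\cdots\Bigr].
\end{equation}
The $K^+K^-$ loop follows from setting $\kappa=1$. It is about 25 times smaller for equal couplings, and we neglect it.

The same coupling $a_E$ determines the $E2$ rate of $K_{\rm L}\to\pi^+\pi^-\gamma$.
The integrals in Appendix~\ref{integrals} give for the pion loop
\begin{equation}\label{RL}
{\cal B}(K_{\rm L}\to3\gamma)_{\rm loop}=7.9\times10^{-7}\;{\cal B}(K_{\rm L}\to\pi^+\pi^-\gamma)_{E2}
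=9.2\times10^{-16}\,\Bigl|\frac{a_E}{10^{-6}\,{\rm GeV}^{-5}}\Bigr|^2 .
\end{equation}
The function $|\Phi_-|^2$ varies by a factor of about eight over the Dalitz plot, whereas it would be constant for the contact term of Ref.~\cite{ht}.

The absorptive part gives a bound on the full rate.
The $2\pi$ and $3\pi$ states produced by $K_{\rm L}$ are $C$ even and cannot convert into three photons.
The $\pi^0\pi^0\gamma$ and $3\pi\gamma$ states enter beyond order $p^8$.
Moreover, at order $p^4$ the $\pi^+\pi^-\to\gamma\gamma$ amplitude differs from the Born term only in the $S$ wave.
Through order $p^8$, and neglecting the variation of $a_E$ over the decay region, the absorptive part is therefore that of Eq.~(\ref{loop}).
Time-reversal invariance prevents it from interfering with the dispersive part. Thus, whatever the local terms are,
\begin{equation}\label{unit}
{\cal B}(K_{\rm L}\to3\gamma)\;\ge\;1.9\times10^{-7}\;{\cal B}(K_{\rm L}\to\pi^+\pi^-\gamma)_{E2}.
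\end{equation}

At order $p^4$ the $E2$ amplitude comes from finite $\pi K$ and $K\eta$ loops~\cite{enp,di}. With $t_\pm=(p_\pm+k)^2$, it reads in our notation
\begin{equation}\label{a4}
a_E^{(4)}=6m^4a_0\,\frac{L(t_+)-L(t_-)}{t_+-t_-},\qquad
L(t)=\sum\int\frac{d\xi\,dw\,(1-\xi)\,w}{\mu^2-m^2-(1-w)(t-m^2)} .
\end{equation}
At $t=m^2$ one has $m_K^2L=0.16$ and $2m_K^4L'=0.048$, matching the values 0.16 and 0.05 in Ref.~\cite{di}.
Over the decay region $|a_E^{(4)}|$ ranges from $1.14$ to $1.38\times10^{-7}\,{\rm GeV}^{-5}$.

This provides a check on the two-loop calculation. For $\mu\gg m$, Eq.~(\ref{Q}) gives
\[
Q_1\to\sum\int d\xi\,(1-\xi)\frac{m^4}{\mu^4},\qquad \frac{Q_2}{Q_1}\to\frac13,\qquad \frac{Q_3}{Q_1}\to0 .
\]
Equation~(\ref{taylor}) then coincides with Eqs.~(\ref{loop}) and (\ref{phi2}) for $a_E=a_E^{(4)}$, including sign and normalization.

It also lets us evaluate the leading-order rate approximately.
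We keep the two exact orders in Eq.~(\ref{taylor}), and take the remainder, which carries the two-pion cut, from Eq.~(\ref{loop}) with a constant $a_E=a_E^{(4)}$.
Setting $Z$ to its mean value 0.4 in the polynomial correction, this amounts to the replacement
\begin{equation}
a_E\Phi_-\;\to\;a_E^{(4)}\Phi_-+\frac\kappa{240}\bigl(8.28\times10^{-4}\,a_0-1.424\,a_E^{(4)}\bigr).
\end{equation}
Varying $a_E^{(4)}$ over its range gives branching ratios from $7.8$ to $9.9\times10^{-18}$, so
\begin{equation}\label{LO}
{\cal B}(K_{\rm L}\to3\gamma)\big|_{p^6}\approx9\times10^{-18}.
\end{equation}
We estimate the error of this evaluation at 20\%, not counting higher chiral orders. About $4\times10^{-18}$ of it is absorptive.

Higher orders are likely to be larger, because the local $p^6$ contribution to $a_E$ is expected to exceed $a_E^{(4)}$~\cite{di}.
Among the $p^8$ diagrams, the loop of Eq.~(\ref{loop}) leads in $1/N_c$, since the others have more meson loops.
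For its coupling only estimates exist.
The power counting of Ref.~\cite{di} gives $|a_E|\sim G_8/(96\pi^4f_\pi^3)=1.2\times10^{-6}\,{\rm GeV}^{-5}$.
Alternatively, one can factorize $W$ exchange into the $K_{\ell3}$ form factor $f_+$ and the axial form factor $F_A$ of $\pi\to e\nu\gamma$. For $F_A(0)=0.0119$~\cite{pdg} and $K^*$ and $a_1$ pole slopes, this gives
\begin{equation}
|a_E|=\frac{G_{\rm F}|V_{ud}V_{us}|}{m}\,\frac{d(f_+F_A)}{dt}\simeq4\times10^{-7}\,{\rm GeV}^{-5}.
\end{equation}
Including the fivefold octet enhancement, as in the factorization model~\cite{ekw}, raises it to $2\times10^{-6}\,{\rm GeV}^{-5}$.
These values lead to the model estimate
\begin{equation}\label{est}
{\cal B}(K_{\rm L}\to3\gamma)_{\rm loop}\sim2\times10^{-16}\ \mbox{to}\ 4\times10^{-15}.
\end{equation}

There is also a limit that needs no model. The $E2$ amplitude does not interfere with bremsstrahlung or dipole emission in the integrated rate.
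The measured ${\cal B}(K_{\rm L}\to\pi^+\pi^-\gamma)=4.15\times10^{-5}$~\cite{pdg} therefore restricts Eq.~(\ref{RL}) to at most $3.3\times10^{-11}$.

We have not calculated the local $p^{10}$ term, but we can show that four-quark operators do not generate it at leading order in $1/N_c$.
In that limit the matrix element factorizes into $\langle(3-n)\gamma|\bar s\Gamma d|K\rangle\langle n\gamma|\bar q\Gamma'q|0\rangle$, where both bilinears are currents or both are densities.
For $n=0$ they must be densities, and the first is the divergence of a current at zero momentum transfer, which vanishes.
For $n=1$ the second factor vanishes for a real photon.
For $n=2$ the photon pair has $J=0$, so (a) applies.
For $n=3$, $C$ invariance makes the second bilinear a conserved vector current, and it is contracted with $P_\mu$.
The local term is thus suppressed by $1/N_c$, like the quadrupole loop, and is two chiral orders higher.

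\subsection{$\bm{K_{\rm S}\to3\gamma}$}

This amplitude conserves parity and, by the analysis above, vanishes through order $p^6$.
Its one-loop part at order $p^8$ comes from the magnetic vertex in Eq.~(\ref{quad}).
Replacing $f$ by $\tilde f$ multiplies each term by $\pm i$, according to the helicity of the photon emitted at that vertex.
For helicities $(++-)$ this photon is 1 or 2 in the $A$ terms, but 3 in the $B$ term.
Their relative sign therefore flips and $\Phi_-$ becomes $\Phi_+$, while $|H|$ keeps its form. We find
\begin{equation}\label{RS}
{\cal B}(K_{\rm S}\to3\gamma)_{\rm loop}=1.8\times10^{-6}\;{\cal B}(K_{\rm S}\to\pi^+\pi^-\gamma)_{M2}
=3.6\times10^{-18}\,\Bigl|\frac{a_M}{10^{-6}\,{\rm GeV}^{-5}}\Bigr|^2 .
\end{equation}
Two-loop diagrams with an anomalous vertex also enter at this order. They are suppressed by a further $1/N_c$, and we have not included them.

\section{Conclusions}

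We have shown that $K_{\rm L}\to3\gamma$ begins at order $p^6$ in the chiral expansion, and have obtained the leading amplitude exactly and without free parameters.
By itself it gives a branching ratio near $9\times10^{-18}$.

The loop enhancement that had to be guessed in Eq.~(\ref{old}) is now expressed, for both kaons, through the quadrupole rates of $K\to\pi^+\pi^-\gamma$. For $K_{\rm L}$, part of it is the unitarity bound in Eq.~(\ref{unit}).
The full standard-model rate remains uncertain, since $a_E$ is unmeasured and the other higher-order terms are not calculated. Equation~(\ref{est}) is accordingly an estimate.
A branching ratio above $10^{-14}$ would follow from $|a_E|\gtrsim3\times10^{-6}\,{\rm GeV}^{-5}$, which the data allow.
Such a rate would therefore point to new physics only in combination with a limit on $a_E$, which could come from the Dalitz-plot charge asymmetry of $K_{\rm L}\to\pi^+\pi^-\gamma$~\cite{di}.

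\appendix

\section{Derivation of the two-loop amplitude\label{derivation}}

\subsection{Parametric form}

Label the neutral, positive, and negative lines of the sunset by $\sigma=0,1,2$, with masses $m_0$, $m_1$, $m_2=m$ and Schwinger parameters $T_\sigma$. Define
\begin{equation}
U=T_0T_1+T_0T_2+T_1T_2,\qquad R=T_0T_1T_2/U,\qquad \rho_\sigma=R/T_\sigma,
\end{equation}
so that $\sum\rho_\sigma=1$.
Photon $i$ leaves line 1 or 2, of charge $q_i=\pm1$, at a fraction $u_i$ of the way from the strong vertex.
Completing the square in the loop momenta, one finds that the mean momentum at position $u$ on line $\sigma$ is
\[
\rho_\sigma\sum_iu_ik_i+\sum_{i\in\sigma}k_i\bigl[\theta(u_i-u)-u_i\bigr].
\]
The Gaussian integrals then take the standard worldline form~\cite{schubert}
\begin{eqnarray}\label{master}
S[V_0+P\cdot p_1]&=&-\frac{e^3}{(16\pi^2)^2}\int\frac{dT_0\,dT_1\,dT_2}{U^2}\,e^{-\sum T_\sigma m_\sigma^2}\,W,\\
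W&=&\sum_{\rm placements}\Bigl(\prod_iq_i\!\int_0^1\!du_i\Bigr)(V_0+\partial_\lambda)
\exp\Bigl[2\sum_{i<j}\hat k_i\!\cdot\!\hat k_j\,g_{ij}+\lambda\sum_iP\!\cdot\!\hat k_i\,h_i\Bigr]_{\lambda=0}.\nonumber
\end{eqnarray}
Here $\hat k_i=k_i+\varepsilon_i\,\partial/\partial u_i$ acts on $g$ and $h$, only terms linear in each $\varepsilon_i$ are kept, and
\begin{eqnarray}
g_{ij}&=&Ru_iu_j+T_\sigma\,b(u_i,u_j)\,[\mbox{if $i$ and $j$ are both on line $\sigma$}],\nonumber\\
h_i&=&\rho_1u_i+(1-u_i)\,[\mbox{if $i$ is on line 1}].
\end{eqnarray}
The delta function in $\partial_i\partial_jg_{ij}$ is the seagull vertex.
The jump of $h$ from 0 to 1 at the start of line 1 gives the photon in the covariant momentum $p_1$.
Dimensional regularization changes only the measure, and we may set the dimension to four because the final integral converges.

\subsection{Reduction of the placements}

The four placements with at least two photons on line $\sigma$ depend only on $R$ and $T_\sigma$, apart from the explicit $\rho_1$ in $h$.
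Exchanging lines 1 and 2 reverses the sign of $q_1q_2q_3$. Hence
\begin{eqnarray}
W[1]&=&\Psi(T_1)-\Psi(T_2),\nonumber\\
W[P\cdot p_1]&=&\rho_1\bigl[\Sigma(T_1)-\Sigma(T_2)\bigr]+\Xi_1(T_1)+\Xi_2(T_2),
\end{eqnarray}
where $\Sigma$ comes from the first term of $h$ and $\Xi_{1,2}$ from the second. The dependence on $R$ is implicit.
At each order in the photon momenta, all four functions are polynomials in $T$.

Now let $T_0\to\infty$, so that $T_1=R/\rho_1$ and $T_2=R/(1-\rho_1)$.
Then $W$ is the integrand of a single charged loop of length $T_1+T_2$, with vertex 1 or $P\cdot p_1=\frac12P^2+\frac12P\cdot(p_1-p_2)$.
Such a loop vanishes by Furry's theorem and current conservation. It does so for every loop mass, and hence for every length. Thus
\begin{eqnarray}
\Psi\Bigl(\frac R{\rho_1}\Bigr)&=&\Psi\Bigl(\frac R{1-\rho_1}\Bigr),\nonumber\\
\rho_1\Sigma\Bigl(\frac R{\rho_1}\Bigr)+\Xi_1\Bigl(\frac R{\rho_1}\Bigr)&=&\rho_1\Sigma\Bigl(\frac R{1-\rho_1}\Bigr)-\Xi_2\Bigl(\frac R{1-\rho_1}\Bigr).
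\end{eqnarray}
These are identities between rational functions of $\rho_1$.
The left sides can have poles only at 0 and the right sides only at 1, so neither has any.
The behavior at infinity shows that $\Psi$ is constant, which proves $S[1]=0$.
It also shows that both sides of the second identity equal $\rho_1\Sigma(0)+c$, with $c$ depending only on $R$ and the photon variables.
For arbitrary $T_1$ and $T_2$ we therefore have
\begin{equation}
\rho_1\Sigma(T_1)+\Xi_1(T_1)=\rho_1\Sigma(0)+c,\qquad
(1-\rho_2)\bigl[\Sigma(T_2)-\Sigma(0)\bigr]=\Xi_2(T_2)+c .
\end{equation}
Setting $T_2=R$ gives $c=-\Xi_2(R)$.
Returning to finite $T_0$ and using $1-\rho_1/(1-\rho_2)=T_1/(T_0+T_1)$, we obtain
\begin{equation}\label{red}
W[P\cdot p_1]=\frac{T_1}{T_0+T_1}\bigl[\Xi_2(T_2)-\Xi_2(R)\bigr].
\end{equation}
Only placements with one photon on line 1 and two on line 2 remain.

\subsection{The remaining integrals}

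Write $T=T_2$ and $\rho=\rho_2$. Let photon $l$ sit at $w$ on line 1, and photons $i,j$ at $u,v$ on line 2.
With $N=2R(u\hat k_i+v\hat k_j)$, the factor belonging to photon $l$, including its contact term, is
\begin{equation}
\varepsilon_l\!\cdot\!P+\int_0^1\!dw\bigl[(1-w)\,k_l\!\cdot\!P\,\varepsilon_l\!\cdot\!N-\varepsilon_l\!\cdot\!P\bigr]e^{wk_l\cdot N}
=\int_0^1\!dw\,(1-w)\,(Pf_lN)\,e^{wk_l\cdot N}.
\end{equation}
Consequently
\begin{eqnarray}\label{Xi}
\Xi_2(T)-\Xi_2(R)&=&2R\sum_l\int_0^1\!dw\,(1-w)\,(Pf_l)\!\cdot\!\frac{\partial\,{\cal C}(n)}{\partial n}\Big|_{n=2Rwk_l},\\
{\cal C}(n)&=&\int du\,dv\,\exp\bigl[2\hat k_i\!\cdot\!\hat k_j\,g_{ij}+n\cdot(u\hat k_i+v\hat k_j)\bigr]\Big|^T_{T=R}.\nonumber
\end{eqnarray}
Replacing $\varepsilon_i$ by $k_i$ produces boundary terms at $u=0,1$. There $g_{ij}$ does not depend on $T$, so they cancel in the difference.
Hence ${\cal C}$ is gauge invariant and has the Compton form ${\cal C}=C_0\,\omega_{ij}+C_2\,(nf_if_jn)$.

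We read off $C_0$ and $C_2$ from the coefficients of $\varepsilon_i\!\cdot\!k_j\,\varepsilon_j\!\cdot\!k_i$ and $n\!\cdot\!\varepsilon_i\,n\!\cdot\!\varepsilon_j$.
Using $g_{ij}=T\gamma_1$ and $\partial_ug_{ij}\,\partial_vg_{ij}=-(T-R)\,g_{ij}$, and writing $\nu_i=n\cdot k_i$, we get
\begin{eqnarray}
C_0^{ij}&=&4(1-\rho)T^2\int du\,dv\;\gamma_1\,e^{Ts_{ij}\gamma_1+\nu_iu+\nu_jv},\nonumber\\
C_2^{ij}&=&-2(1-\rho)T\int d\zeta\,du\,dv\;b\,e^{Ts_{ij}\gamma_\zeta+\nu_iu+\nu_jv}.
\end{eqnarray}

The $C_0$ term has the structure that defines $F'$.
For equal helicities $nf_if_jn\propto n^2$, so the $C_2$ term drops out of Eq.~(\ref{Xi}), as required for Eq.~(\ref{H}).
Under the projection~(\ref{proj}), only $C_0$ survives for $l=3$ and only $C_2$ for $l=1,2$.
For $l=1$ one has $(k_3f_1k_2)(k_1f_2f_3k_1)=x^2{\cal E}$, and the derivative of $nf_2f_3n$ along $Pf_1$ is $-4Rw\,x\,{\cal E}$. The case $l=2$ follows by antisymmetry.
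Altogether,
\begin{eqnarray}\label{final}
\frac{\Xi_2(T)-\Xi_2(R)}{x\,{\cal E}}&=&2R\int_0^1\!dw\,(1-w)\Bigl\{(\partial_{\nu_1}-\partial_{\nu_2})C_0^{12}\nonumber\\
&&-\;4Rw\Bigl(\bigl[1+\tfrac12\nu_3(\partial_{\nu_3}-\partial_{\nu_2})\bigr]C_2^{23}-(1\leftrightarrow2)\Bigr)\Bigr\},
\end{eqnarray}
where $\nu_i=Rw\,s_{il}$ in each term.

Finally, put $T_0=\xi\tau$ and $T_1=(1-\xi)\tau$, and trade $\tau$ for $\rho$. Then
\begin{equation}
\frac{dT_0\,dT_1\,dT_2}{U^2}=\frac{1-\rho}{\rho\,T^2}\,d\xi\,d\rho\,dT,\qquad
\sum T_\sigma m_\sigma^2=T\Bigl(m^2+\frac{\rho\mu^2}{1-\rho}\Bigr).
\end{equation}
Inserting Eqs.~(\ref{red}) and (\ref{final}) into Eqs.~(\ref{sum}) and (\ref{master}), and integrating over $T$, gives Eq.~(\ref{main}).

As a check, at lowest order in the momenta these formulas yield $W[P\cdot p_1]=-\rho_0R^2T_2^2\,x(x-y)\,{\cal E}/45$.
Summing the eight placements in Eq.~(\ref{master}) directly gives the same result, as well as $W[1]=0$ at this order.

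\section{Integrals\label{integrals}}

The loop with the vertex~(\ref{quad}) is ${\cal M}=ea_E\sum_lk_{l\mu}(f_lq)_\nu\,\Pi^{\mu\nu}$, where $q=k_i+k_j$ and $\Pi^{\mu\nu}$ is the two-photon matrix element of $\Delta^\mu\Delta^\nu$.
Terms proportional to $g^{\mu\nu}$ or $q^\mu q^\nu$ drop out of this contraction.
What remains are the spin-two form factors of the graviton-photon vertex~\cite{bg76}, which we rederive here.
Gauge invariance and Bose symmetry give, with $r=s_{ij}/m^2$,
\begin{equation}
\Pi^{\mu\nu}=\frac{2\alpha}\pi\Bigl[-A(r)\,\{f_i,f_j\}^{\mu\nu}+\frac{B(r)}{m^2}\,\omega_{ij}\,(k_i-k_j)^\mu(k_i-k_j)^\nu\Bigr].
\end{equation}
For a null vector $n$, the one-loop analogue of Eq.~(\ref{master}) is
\begin{equation}
n\Pi n=\frac{e^2}{16\pi^2}\int\frac{dT}{T^2}\,e^{-Tm^2}\!\int du_i\,du_j\,\partial_\lambda^2
\exp\Bigl[2T\,\hat k_i\!\cdot\!\hat k_j\,b(u_i,u_j)+\lambda\sum n\!\cdot\!\hat k\,(1-2u)\Bigr]_{\lambda=0}.
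\end{equation}
The coefficients of $\varepsilon_i\!\cdot\!k_j\,n\!\cdot\!\varepsilon_j\,n\!\cdot\!k_i$ and $\varepsilon_i\!\cdot\!k_j\,\varepsilon_j\!\cdot\!k_i$ receive no contact contribution. They give
\begin{equation}
A=-\!\int\! d\theta\,d\theta'\,\theta'(1-2\theta)\ln(1-r\theta\theta'),\qquad
B=\int\! d\theta\,d\theta'\,\frac{\theta\theta'(1-\theta-\theta')^2}{1-r\theta\theta'},
\end{equation}
over $\theta,\theta'\ge0$ and $\theta+\theta'\le1$, up to a divergent constant in $A$. These integrate to Eq.~(\ref{AB}).

Under the projection~(\ref{proj}), $k_l\{f_i,f_j\}f_lq$ equals $-2x{\cal E}$ for $l=2$, $2x{\cal E}$ for $l=1$, and zero for $l=3$. It also vanishes for equal helicities.
The tensor multiplying $B$ contracts to $-2(x-y)\,\omega_{12}(k_2f_3k_1)$ for $l=3$.
This proves Eq.~(\ref{loop}), in which the divergent constant cancels.

Integrating Eq.~(\ref{quad}) over phase space gives
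\begin{equation}
\Gamma_{E2,M2}=\frac{e^2|a_{E,M}|^2m_K^{11}I_0}{30720\,\pi^3},\qquad
I_0=\int_{4/\kappa}^1\!dX\,X(1-X)^5\Bigl(1-\frac4{\kappa X}\Bigr)^{5/2}=3.35\times10^{-4}.
\end{equation}
Let $\langle\cdots\rangle$ denote the Dalitz-plot average with weight $XYZ^3(X-Y)^2$, whose integral is $1/15120$.
Equation~(\ref{rate}) then gives
\begin{equation}
\frac{\Gamma(K\to3\gamma)_{\rm loop}}{\Gamma_{E2,M2}}=\frac{20\alpha^2}{\pi^2I_0}\Bigl(\frac{\langle|\Phi_\mp|^2\rangle}{5040}+I_H\Bigr),\quad
I_H=\frac{\kappa^2}4\int\! dX\,dY\,XYZ\,\Bigl|\sum_{\rm cyclic}Z(X-Y)B(\kappa Z)\Bigr|^2 .
\end{equation}
From Eq.~(\ref{AB}) we have the following values.
\begin{center}
\begin{tabular}{c|c|c}
$X$ & $10^2A(\kappa X)$ & $10^3B(\kappa X)$\\ \hline
0.1 & $0.761$ & $3.07$\\
0.2 & $1.668$ & $3.47$\\
0.3 & $2.845$ & $4.15$\\
0.4 & $4.651+0.455i$ & $5.46+0.83i$\\
0.5 & $6.154+1.858i$ & $5.60+2.54i$\\
0.6 & $7.026+3.533i$ & $4.93+3.78i$\\
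0.7 & $7.431+5.171i$ & $4.04+4.48i$\\
0.8 & $7.528+6.673i$ & $3.18+4.81i$\\
0.9 & $7.425+8.020i$ & $2.43+4.91i$
\end{tabular}
\end{center}
We use the trapezoidal rule on this grid, with the first Euler-Maclaurin correction at the edges. This reproduces the integral of the weight to 1\% and gives
\begin{equation}
\langle|\Phi_-|^2\rangle=0.0123,\quad
\langle{\rm Re}\,\Phi_-\rangle=0.0957,\quad
\langle({\rm Im}\,\Phi_-)^2\rangle=0.00284,\quad
\langle|\Phi_+|^2\rangle=0.0279.
\end{equation}
The equal-helicity term is $I_H\simeq2.4\times10^{-8}$, almost all of it absorptive.
These numbers, which we expect to be accurate to a few percent, lead to Eqs.~(\ref{RL}), (\ref{unit}), (\ref{LO}), and (\ref{RS}).

\end{document}
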